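\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Kov\'acs Vanishing for Excellent LC Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
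We give a short proof of the Kov\'acs vanishing theorem of Ajit and Bhutani for
excellent log canonical threefolds. The argument needs no condition on the
coefficients of the boundary, so their DCC hypothesis can be dropped and their
bound on the residue characteristic becomes an absolute constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A resolution of a rational singularity does not change the cohomology of the
structure sheaf. Klt singularities are rational in characteristic zero. The
vanishing theorems behind this fact fail in positive characteristic, but the
conclusion survives for threefolds with perfect residue fields of characteristic
greater than $5$; see \cite{HW,ABL,BK}.

For log canonical singularities the structure sheaf has to be twisted. Given an
lc pair $(X,\Delta)$ and a resolution $\pi\colon V\to X$, write
\[
 K_V+\Delta_V=\pi^*(K_X+\Delta),\qquad B_\pi:=\Delta_V^{=1}.
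\]
Over $\mathbb C$, the sheaf $\cO_V(-B_\pi)$ has no higher direct images when
$\pi$ is a log resolution. This is due to Kov\'acs \cite{Kov11} for
$\Q$-factorial $X$ and to Fujino \cite{Fuj} in general. Building on Arvidsson's
work \cite{Arv}, Ajit and Bhutani \cite[Theorem~1.1]{AB} proved it for excellent
threefolds whose closed points have perfect residue fields, in two cases:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item the residue characteristics exceed $5$ and no closed point is an lc center;
\item the nonzero coefficients of $\Delta$ lie in a DCC set
$I\subseteq[\frac12,1]\cap\Q$, and the residue characteristics exceed a constant
$p_I$.
\end{enumerate}
We prove the following statement. It contains (a), and it contains (b) with
$p_I=p_0$ for every $I$.

\begin{theorem}[cf.\ {\cite[Theorem~1.1]{AB}}]\label{thm:main}
Let $p_0\ge5$ be the absolute constant of Theorem~\ref{thm:kawakami}. Let
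$(X,\Delta)$ be a three-dimensional lc pair, with $X$ quasi-projective over an
excellent local domain that has a dualizing complex. Assume that the residue
field of each closed point $x\in X$ is perfect of characteristic greater than
$5$, and of characteristic greater than $p_0$ if $x$ is an lc center. Then every
proper log resolution $\pi\colon V\to X$ satisfies
\[
 R^i\pi_*\cO_V(-B_\pi)=0\qquad\text{for all } i>0.
\]
Moreover, $R\pi_*\cO_V(-B_\pi)$ is the ideal sheaf of the reduced non-klt locus,
so it does not depend on $\pi$.
\end{theorem}

As in \cite{Arv,AB}, we pass to a dlt model, restrict to its exceptional
surfaces, and then return to $V$. We keep the minimal model program of
\cite{Kol21} and the properties of dlt threefolds from \cite{BK} as inputs. The
three remaining steps are replaced by simpler ones.

\emph{Vanishing on surfaces.} The proof in \cite{AB} follows the coefficients
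through adjunction and uses the log liftability of log Calabi--Yau pairs with DCC
coefficients \cite{Kaw25}, which extends the earlier paper \cite{Kaw22}. We need
only Kodaira vanishing without a boundary, from \cite{Kaw22}. One reduces to it
by contracting negative curves (Proposition~\ref{prop:surface}). This is also
what removes the hypothesis on the coefficients.

\emph{Restriction to a surface.} The restriction of a divisorial sheaf is
controlled in \cite{AB} through \cite[Lemma~2.1]{BK} and the local results of
\cite{ABP}. Two inequalities are needed. The first is immediate, and the second
is the first applied to the dual sequence (Lemma~\ref{lem:restriction}).

\emph{Change of resolution.} Resolutions are compared in \cite{AB} by means of a
blow-up computation, the theorem of \cite{CR}, domination by admissible blow-ups,
and an induction on the cohomological degree. We choose the dlt model after $V$
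is given. The trace map then makes $R^i\pi_*\cO_V(-B_\pi)$ a direct summand of a
sheaf known to vanish (Lemma~\ref{lem:trace}).

No result of \cite{AB}, \cite{Arv}, \cite{ABP} or \cite{Kaw25} is used below.

\section{Acknowledgements}

Several ideas are borrowed. Proving Kov\'acs vanishing on a dlt model, with a
resolution that leaves the generic points of the lc centers untouched, is
Fujino's method \cite{Fuj}. Proposition~\ref{prop:vanishing} is a compressed form
of the induction in \cite[Proposition~8]{Arv}, which is also used in \cite{AB}.
Restriction sequences like that of Lemma~\ref{lem:restriction} go back to
Hacon--Witaszek \cite{HW}. The treatment of a big divisor on a surface through
its negative curves goes back to Miyaoka and Sakai, and
Lemma~\ref{lem:relative} is a version of Sakai's local vanishing; see
\cite{Sak,Eno}. Specializing to $\Fbar$ and splitting by the trace are standard
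devices; for the latter compare \cite{Kov00}.

\section{Preliminaries}

\subsection{Conventions and resolutions}\label{sec:conv}
Terminology follows \cite{KM,Kol13}. A \emph{boundary} is a $\Q$-divisor with
coefficients in $[0,1]$. Ample $\Q$-divisors are $\Q$-Cartier by definition.
Throughout, $(X,\Delta)$ is as in Theorem~\ref{thm:main}. We use the following
facts.
\begin{enumerate}[label=\textnormal{(R\arabic*)}]
\item\label{R1} Let $Z$ be an integral scheme, proper and birational over $X$.
Let $U\subseteq Z$ be a regular dense open set with an SNC divisor $G$. There is
a proper resolution $W\to Z$ that is an isomorphism over $U$, such that
$W\setminus U$ is a divisor and $(W\setminus U)\cup\overline G$ is SNC. See
\cite{CP,CJS} and \cite[Theorem~2.13 and Remark~2.15]{BMP}.
\item\label{R2} Every proper birational model of $X$ is dominated by a projective
log resolution $q\colon V'\to X$ of $(X,\Delta)$ carrying a $q$-ample exceptional
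divisor. See \cite{KW} and \cite[Claim~8.2]{Kol21}.
\item\label{R3} For such a $q$, put $\Gamma=q_*^{-1}\Delta+\Exc(q)$. A finite
sequence of $(K_{V'}+\Gamma)$-negative divisorial contractions and flips over $X$
leads to a minimal model $g\colon Y\to X$ carrying a $g$-ample exceptional
$\mathbb R$-divisor \cite[Theorem~9]{Kol21}.
\end{enumerate}

\subsection{Main tools}
We quote three theorems.

\begin{theorem}[{\cite[Theorem~1.4]{Kaw22}}]\label{thm:kawakami}
There is an integer $p_0\ge5$ for which the following holds. Let $S$ be a normal
projective surface with $\kappa(S,K_S)\le0$ over an algebraically closed field of
characteristic $p>p_0$. If $L$ is a nef and big integral Weil divisor, then
$H^i(S,\cO_S(K_S+L))=0$ for $i>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.3]{Tan18}}]\label{thm:tanaka}
Let $f\colon T\to Z$ be a projective morphism of schemes quasi-projective over a
regular, excellent, separated base of finite dimension. Suppose that $T$ is a
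regular surface and $\dim f(T)\ge1$. If $N$ is an $f$-nef and $f$-big
$\Q$-divisor whose fractional part has SNC support, then
$R^if_*\cO_T(K_T+\ceil N)=0$ for $i>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.3 and~3.1]{BK}}]\label{thm:BK}
Let $(Y,\Delta_Y)$ be a three-dimensional excellent dlt pair with a dualizing
complex, and put $B=\floor{\Delta_Y}$. Suppose that the residue fields at closed
points are perfect of characteristic greater than $5$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $Y$ is Cohen--Macaulay and the components of $B$ are normal.
\item If $D$ is integral and $A-\Delta_Y\le D\le A$ for a $\Q$-Cartier
$\Q$-divisor $A$, then $\cO_Y(D)$ is Cohen--Macaulay.
\item If $h\colon W\to Y$ is a log resolution that is an isomorphism over the
generic point of each lc center (hence is thrifty), then
$Rh_*\cO_W(-h_*^{-1}B)\simeq\cO_Y(-B)$.
\end{enumerate}
\end{theorem}

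First we transfer Theorem~\ref{thm:tanaka} to normal surfaces.

\begin{lemma}\label{lem:relative}
Let $S$ be a normal surface. Let $f\colon S\to Z$ be a birational morphism of
projective surfaces over a field, or a projective surjection onto a
one-dimensional integral closed subscheme of $X$. If $D=K_S+\Theta+A$ is
integral, with $\Theta$ a boundary and $A$ an $f$-ample $\Q$-divisor, then
$R^if_*\cO_S(D)=0$ for $i>0$.
\end{lemma}

\begin{proof}
In the second case we may assume that $Z$ is regular, by Stein factorization. The
fibers have dimension at most one, so only $i=1$ matters. Take a projective log
resolution $\mu\colon T\to S$ of $(S,\Theta)$ and put
$N=\mu^*A+\varepsilon\mu_*^{-1}\Theta$, with $\varepsilon>0$ small and rational.
Then $N$ is nef and big over $Z$, because $\mu^*A$ is positive on the components
of $\mu_*^{-1}\Theta$ that lie in fibers. Also
\[
 \mu_*\ceil N=\ceil{D-K_S-(1-\varepsilon)\Theta}=D-K_S .
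\]
So $\mathcal F=\mu_*\cO_T(K_T+\ceil N)$ is a subsheaf of $\cO_S(D)$ of finite
colength, and $R^1f_*\mathcal F$ surjects onto $R^1f_*\cO_S(D)$. By Leray,
$R^1f_*\mathcal F$ injects into $R^1(f\mu)_*\cO_T(K_T+\ceil N)$, which is zero by
Theorem~\ref{thm:tanaka}.
\end{proof}

\begin{proposition}\label{prop:surface}
Let $S$ be a normal projective surface over a perfect field $k$ of characteristic
$p>p_0$, and suppose that $K_S+\Delta_S\sim_\Q0$ for some boundary $\Delta_S$. If
$D=K_S+\Theta+A$ is integral, with $\Theta$ a boundary and $A$ an ample
$\Q$-divisor, then $H^i(S,\cO_S(D))=0$ for $i>0$.
\end{proposition}

\begin{proof}
Since $k$ is perfect, we may assume that it is algebraically closed. Spread out
$S$, the divisors, the $\Q$-linear equivalence and the sheaf $\cO_S(D)$ over a
finitely generated $\Fbar$-subalgebra $\Lambda\subseteq k$. After shrinking
$\Spec\Lambda$, everything is flat and each closed fiber is a normal surface. On
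it the prime divisors involved stay prime and distinct, $A$ stays ample, and the
sheaf stays $S_2$, so is still the divisorial sheaf of $D$. Thus the closed
fibers satisfy the hypotheses. By semicontinuity we may assume that $k=\Fbar$.
Over this field normal surfaces are $\Q$-factorial \cite[Theorem~4.5]{Tan14}, and
nef and big divisors on projective surfaces are semiample
\cite[Theorem~0.2 and Corollary~0.3]{Kee}.

We use induction on the number of components of $\Theta$. The divisor
$L=D-K_S=\Theta+A$ is big, and $\kappa(S,K_S)\le0$ because
$-K_S\sim_\Q\Delta_S\ge0$. If $L$ is nef, Theorem~\ref{thm:kawakami} applies.

Otherwise $L\cdot C<0$ for some curve $C$. Then $\Theta\cdot C<0$, so $C$ is a
component of $\Theta$ and $C^2<0$. Choose $a>0$ with $(A+aC)\cdot C=0$. The
divisor $A+aC$ is nef and big, and is positive on all other curves. It therefore
defines a birational morphism $f\colon S\to S'$ onto a normal projective surface.
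This morphism contracts exactly $C$, and $f_*A$ is ample. The pushforwards of our
divisors satisfy the hypotheses on $S'$, so $\cO_{S'}(f_*D)$ has no higher
cohomology by induction. By Lemma~\ref{lem:relative} and Leray, it remains to
check that $f_*\cO_S(D)=\cO_{S'}(f_*D)$.

Write $D=f^*f_*D+cC$. Since $\Delta_S$ is a boundary,
\[
 c\,C^2=D\cdot C<K_S\cdot C=-\Delta_S\cdot C\le -C^2 ,
\]
and hence $c>-1$. A local section $\varphi$ of $\cO_{S'}(f_*D)$ satisfies
$\dv_S\varphi+D\ge cC$. The left side is integral, so it is effective. Thus
$\varphi$ is a section of $f_*\cO_S(D)$. The other inclusion is clear.
\end{proof}

The next lemma says that the inequalities in Theorem~\ref{thm:BK}(ii) are
preserved by adjunction.

\begin{lemma}\label{lem:restriction}
Let $(Y,\Delta_Y)$ be as in Theorem~\ref{thm:BK}. Let $S$ be a component of
$\floor{\Delta_Y}$ and put $\Delta_S=\operatorname{Diff}_S(\Delta_Y-S)$. Let $D$
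be an integral divisor and $A$ a $\Q$-Cartier $\Q$-divisor, both with coefficient
zero along $S$, such that $A-\Delta_Y\le D\le A$. Then there is an exact sequence
\begin{equation}\label{eq:restriction}
 0\longrightarrow\cO_Y(D-S)\longrightarrow\cO_Y(D)\longrightarrow
 \cO_S(D_S)\longrightarrow0,
\end{equation}
where $D_S$ is an integral divisor with $A|_S-\Delta_S\le D_S\le A|_S$.
\end{lemma}

\begin{proof}
Both $D$ and $D-S$ lie between $A-\Delta_Y$ and $A$, so their sheaves are
Cohen--Macaulay. Hence the quotient is a Cohen--Macaulay sheaf on the normal
scheme $S$. Restriction of rational functions embeds it in the function field of
$S$, and so identifies it with $\cO_S(D_S)$ for an integral divisor $D_S$.

Let $\varphi$ be a local section of $\cO_Y(D)$ with $\varphi|_S\ne0$. The
$\Q$-Cartier divisor $\dv\varphi+A$ is effective, and therefore so is its
restriction $\dv(\varphi|_S)+A|_S$. Such functions $\varphi|_S$ generate
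$\cO_S(D_S)$, so $D_S\le A|_S$.

Now take $K_Y$ to be the divisor of a rational section of $\omega_Y$ with a
simple pole along $S$, and $K_S$ to be the divisor of its residue. Then
$(K_Y+\Delta_Y)|_S=K_S+\Delta_S$ by the definition of the different. Apply
$\sHom_Y(-,\omega_Y)$ to \eqref{eq:restriction}. We have
$\sExt^1_Y(\cO_Y(D),\omega_Y)=0$ because $\cO_Y(D)$ is Cohen--Macaulay, and
$\sExt^1_Y(\cO_S(D_S),\omega_Y)=\sHom_S(\cO_S(D_S),\omega_S)$ by duality for
$S\hookrightarrow Y$. So we obtain a surjection
\[
 \cO_Y(K_Y+S-D)\longrightarrow\cO_S(K_S-D_S).
\]
At the generic point of $S$ this is the residue map. With our choice of $K_Y$ and
$K_S$, it is thus again restriction of functions. Furthermore
$K_Y+S-D\le K_Y+\Delta_Y-A$, neither side contains $S$, and the right side is
$\Q$-Cartier. The argument of the previous paragraph gives
$K_S-D_S\le K_S+\Delta_S-A|_S$, which is the lower bound for $D_S$.
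\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $g\colon(Y,\Delta_Y)\to(X,\Delta)$ be projective, birational and crepant,
with $(Y,\Delta_Y)$ dlt, and put $B=\floor{\Delta_Y}$. Suppose that $H$ is an
effective $g$-exceptional Cartier divisor, supported in $B$, such that $-H$ is
$g$-ample. Then $R^ig_*\cO_Y(-B)=0$ for $i>0$.
\end{proposition}

\begin{proof}
We may assume that $H\neq0$, as otherwise $g$ is finite. The residue fields at
closed points of $Y$ are finite over those of $X$, so Theorem~\ref{thm:BK}
applies to $Y$. Call an integral divisor $D$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 -tH-\Delta_Y\le D\le -tH\qquad\text{for some rational } t>0 .
\end{equation}
Taking $t$ small shows that $-B$ is admissible. We prove that $\cO_Y(D)$ has no
higher direct images for every admissible $D$.

The divisor $D+\floor tH$ lies between $-H-\Delta_Y$ and $0$, so it takes only
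finitely many values. By Serre vanishing there are at most finitely many
counterexamples. Suppose that $D$ is a minimal one. Increase $t$ in
\eqref{eq:admissible} until $D$ and $-tH$ have the same coefficient along some
component $S$ of $H$. Since $S\subseteq B$, the divisor $D-S$ is admissible. By
minimality, $\cO_Y(D-S)$ has no higher direct images.

Subtract the same principal divisor from $D$ and from $A=-tH$ so that their
coefficients along $S$ become zero, and apply Lemma~\ref{lem:restriction}. With
$\Theta=D_S-A|_S+\Delta_S$ we get
\[
 D_S=K_S+\Theta+\bigl(A|_S-(K_S+\Delta_S)\bigr),\qquad 0\le\Theta\le\Delta_S .
\]
Here $\Delta_S$ is a boundary by adjunction \cite[Section~4.1]{Kol13}, and the
class of $K_S+\Delta_S$ is pulled back from $X$. In particular the last summand
is ample over $X$.

If $g(S)$ is a curve, $\cO_S(D_S)$ has no higher direct images by
Lemma~\ref{lem:relative}. If $g(S)$ is a closed point, then that point is an lc
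center, so its residue characteristic exceeds $p_0$. In this case
$K_S+\Delta_S\sim_\Q0$, and Proposition~\ref{prop:surface} gives the same
conclusion. (If $S$ were a curve over this point, Serre duality would suffice.)
By \eqref{eq:restriction}, $D$ is not a counterexample.
\end{proof}

\section{Kov\'acs vanishing}

We first prove the vanishing on a resolution lying above the given one.

\begin{lemma}\label{lem:dominate}
Let $\pi\colon V\to X$ be a proper log resolution. There is a proper birational
morphism $\sigma\colon W\to V$, with $W$ regular, such that
$R^i(\pi\sigma)_*\cO_W(-B_{\pi\sigma})=0$ for $i>0$.
\end{lemma}

\begin{proof}
Choose $q\colon V'\to X$ dominating $V$ as in \ref{R2}. Let
$(V',\Gamma)\dashrightarrow(Y,\Delta_Y)$ be the program of \ref{R3}, ending with
$g\colon Y\to X$. Since $(X,\Delta)$ is lc, the divisor
$K_Y+\Delta_Y-g^*(K_X+\Delta)$ is effective and exceptional. It is also $g$-nef,
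so it is zero by the negativity lemma. By the definition of $\Gamma$, all
$g$-exceptional divisors lie in $B=\floor{\Delta_Y}$. Perturbing and scaling the
ample divisor in \ref{R3} gives a $g$-ample exceptional Cartier divisor $-H$, and
$H\ge0$ by the negativity lemma.

Let $U\subseteq Y$ be the open set over which every step of the program is an
isomorphism. Its complement has codimension at least two. Since $U$ is also an
open subset of $V'$, the pair $(U,\Delta_Y|_U)$ is SNC and there is a morphism
$U\to V$. If the center of a divisor on $Y$ misses $U$, then its discrepancy has
strictly increased during the program \cite[Lemma~3.38]{KM}, and so is greater
than $-1$. Hence $(Y,\Delta_Y)$ is dlt, and $U$ contains the generic point of
every lc center.

Apply \ref{R1} to the closure of the graph of $U\to V$ in $Y\times_XV$, with
$G=\Supp\Delta_Y|_U$. We get a morphism $\sigma\colon W\to V$ and a log
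resolution $h\colon W\to Y$ that is an isomorphism over $U$, with $\pi\sigma=gh$.
No $h$-exceptional divisor has discrepancy $-1$, so $B_{\pi\sigma}=h_*^{-1}B$. By
Theorem~\ref{thm:BK}(iii),
\[
 R(\pi\sigma)_*\cO_W(-B_{\pi\sigma})\simeq Rg_*\cO_Y(-B).
\]
Now apply Proposition~\ref{prop:vanishing}.
\end{proof}

\subsection{Independence of resolutions}
To descend from $W$ to $V$, a splitting is enough.

\begin{lemma}\label{lem:trace}
Let $\pi\colon V\to X$ be a proper log resolution, and let $\sigma\colon W\to V$
be proper and birational with $W$ regular. Then $\cO_V(-B_\pi)$ is a direct
summand of $R\sigma_*\cO_W(-B_{\pi\sigma})$.
\end{lemma}

\begin{proof}
The lc centers of each of the SNC pairs $(V,\Delta_V)$ and $(V,B_\pi)$ are the
strata of $B_\pi$, and $\Delta_V=B_\pi$ at the generic point of such a stratum.
So the two pairs have the same divisors of discrepancy $-1$, and these divisors
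map into $B_\pi$. All other discrepancies of $(V,B_\pi)$ are nonnegative, being
integers greater than $-1$. Therefore
\[
 -\sigma^*B_\pi\le-B_{\pi\sigma}\le K_W-\sigma^*(K_V+B_\pi).
\]
These inequalities and the trace $R\sigma_*\omega_W\to\omega_V$, twisted by
$\cO_V(-K_V-B_\pi)$, give maps
\[
 \cO_V(-B_\pi)\to R\sigma_*\cO_W(-B_{\pi\sigma})
 \to R\sigma_*\cO_W\bigl(K_W-\sigma^*(K_V+B_\pi)\bigr)\to\cO_V(-B_\pi).
\]
The composite is an endomorphism of an invertible sheaf. It is the identity at
the generic point, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\sigma$ as in Lemma~\ref{lem:dominate}. By Lemma~\ref{lem:trace}, the sheaf
$R^i\pi_*\cO_V(-B_\pi)$ is a direct summand of
$R^i(\pi\sigma)_*\cO_W(-B_{\pi\sigma})$, which is zero for $i>0$.

Since $X$ is normal and $B_\pi$ is reduced, $\pi_*\cO_V(-B_\pi)$ is the ideal of
functions vanishing on the set $\pi(B_\pi)$. This set is the non-klt locus of
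$(X,\Delta)$ for every log resolution $\pi$.
\end{proof}

\end{document}
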